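\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\I}{\mathds{1}}
\newcommand{\W}{\mathds{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

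\begin{document}
\allowdisplaybreaks

\title{\bfseries Optimal Wasserstein rates for the empirical measures of ergodic Markov processes and Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a stationary Markov process on $\R^d$ whose invariant measure has a moment of order $q>p$. If the process is exponentially contractive in the $1$-Wasserstein distance, or satisfies the iterated Poincar\'e inequality, then the $p$-transport cost between its empirical and invariant measures decays with exponent $\min\{1/2,\,p/d,\,1-p/q\}$, in mean and almost surely. The mean bound is optimal, logarithms included, whenever $p\neq d/2$. For underdamped Langevin dynamics and gradient diffusions we find the true exponent for all $p\ge1$. In particular, the mean cost has exact order $T^{-p/(d-2)}$ if $d\ge5$ and $0<p<d-2$.
\end{abstract}

\section{Introduction and main results}

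We study how fast the time averages of an ergodic Markov process approach equilibrium when the error is measured by a transport cost.

For $p>0$ and two finite measures $\nu_0,\nu_1$ of equal mass on $\R^d$, put
\[
\T_p(\nu_0,\nu_1):=\inf_\pi\int|x-y|^p\,\pi(\dd x,\dd y),
\]
where $\pi$ runs through their couplings. The Wasserstein distance is $\W_p:=\T_p^{1\wedge(1/p)}$. Let $(X_t)_{t\ge0}$ be a progressively measurable, ergodic Markov process on $\R^d$ with invariant probability measure $\mu$, semigroup $(P_t)_{t\ge0}$ and $L^2(\mu)$-generator $(\Lc,\mathscr D(\Lc))$. The quantity of interest is $\T_p(\mu_T,\mu)$, where
\[
\mu_T:=\frac1T\int_0^T\delta_{X_t}\,\dd t .
\]

The benchmark is the case of independent samples with a finite $q$-th moment. Building on \cite{DSS}, Fournier and Guillin \cite{FG} obtained the exponent $\min\{1/2,p/d,1-p/q\}$ there, and extended it to $\rho$-mixing sequences. Schilling, Wang, Wu and Zhu \cite{SWWZ} reached this exponent in mean for $L^2$-coercive Markov processes. Under $\W_1$-contractivity (see also \cite{CP}), under the iterated Poincar\'e inequality, and in the almost sure sense, their exponents are smaller in general.

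For $\W_1$-contractive chains and $p=1$, Kloeckner \cite{K} obtained the independent rate up to logarithms on compact sets. Riekert's extension \cite{R} to $\R^d$ loses a factor $1-1/q$ in the exponent. Recently, Pag\`es and Panloup \cite{PP} obtained the independent rate under integrable decay of the variance, and gave further criteria based on convergence in total variation or in $\W_1$. These criteria serve to bound $\E|\mu_T(A)-\mu(A)|$ for all Borel sets $A$, which is impossible under contractivity alone (Example~\ref{ex}). The papers \cite{K,PP,R} also allow non-stationary initial laws, which we do not consider.

Diffusions can converge faster than independent samples. On compact manifolds of dimension $d\ge5$, elliptic diffusions have $\W_p$-rate $T^{-1/(d-2)}$; see \cite{WWZ} and the references there. Upper bounds for non-compact and degenerate models appear in \cite{W22,W25,SWWZ}. To our knowledge, the true rate in higher dimensions was unknown for the underdamped Langevin dynamics, and even for the Ornstein--Uhlenbeck process.

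We address both questions. The main new step under contractivity is to compare a small bump function with wide bumps at short times and with narrower ones later. After summation over the position of the bump, nothing is lost against independent samples. For Langevin dynamics, we refine a box in the velocity variable only, and control each refinement by a forward and a backward martingale.

\begin{notation}
Throughout, $X_0\sim\mu$, and $\Pp$, $\E$ and $\|\cdot\|_m:=\|\cdot\|_{L^m(\Pp)}$ refer to the stationary process. We write $\nu(f)=\int f\,\dd\nu$, and $[f]_{\Lip}$ for the Lipschitz constant. The constants in $\les$ and $\simeq$ depend only on the data in the hypotheses, and in Section~\ref{sec-ex} also on the moment order $m$. Positive constants $c$ may change from line to line.
\end{notation}

We work with the three conditions of \cite{SWWZ}.
\begin{enumerate}
\item[\textbf{(H1)}] For some $C,\lambda>0$, $\W_1(\nu P_t,\mu)\le C\e^{-\lambda t}\W_1(\nu,\mu)$ for all $t\ge 0$ and all probability measures $\nu$.
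\item[\textbf{(H2)}] For some $\lambda>0$, $\|\Lc f\|_{L^2(\mu)}\ge\lambda\|f\|_{L^2(\mu)}$ for all centred $f\in\mathscr D(\Lc)$.
\item[\textbf{(H3)}] For some $\lambda>0$, $-\mu(f\Lc f)\ge\lambda\mu(f^2)$ for all centred $f\in\mathscr D(\Lc)$.
\end{enumerate}
These are contractivity, the iterated Poincar\'e inequality and coercivity. Note that (H3) implies (H2). For $q>p>0$ set
\[
b:=\min\Big\{\frac12,\frac pd\Big\},\qquad \beta:=\min\Big\{b,1-\frac pq\Big\},\qquad q_*:=\frac p{1-b},\qquad \iota:=\I_{\{p=d/2\}},
\]
and
\[
r(T):=\begin{cases}
T^{-b}(\log T)^{\iota}&\text{if } q>q_*,\\
T^{-b}(\log T)^{b+\iota}&\text{if } q=q_*,\\
T^{-(1-p/q)}&\text{if } q<q_*.
\end{cases}
\]
Thus $r(T)=T^{-\beta}$ outside the critical cases.

\begin{theorem}\label{mean}
Let $q>p>0$ and $\mu(|\cdot|^q)<\infty$. Assume either \textup{(H1)} and $q\ge1$, or \textup{(H2)}. Then
\[
\E[\T_p(\mu_T,\mu)]\le C\,r(T),\qquad T\ge2,
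\]
where $C$ depends only on $p,q,d$, the constants in \textup{(H1)} or \textup{(H2)}, and an upper bound for $\mu(|\cdot|^q)$.
\end{theorem}

To compare with \cite[Theorems 1.1--1.3]{SWWZ}, put $\zeta:=\max\{q/(q-p),d/p\}>1$, so that $\beta=\min\{\frac12,\frac1\zeta\}$. The exponent proved there under (H1) is $\frac p{2\zeta p+1}$, which is less than $\frac1{2\zeta}<\beta$. Under (H2) it is $\min\{\frac12,\frac2{3\zeta}\}$. Under (H3) it is $\beta$, and we gain only logarithms in critical cases. We point out that, under (H2), the exponent $\beta$ also follows quickly by combining \cite{FG} with variance bounds of the kind proved by Chatterjee \cite{Ch} and Xu \cite{X}. The case (H1) needs a different argument.

The rate $r(T)$ is the best uniform rate under each of the three conditions, except possibly for one logarithm when $p=d/2$.

\begin{theorem}\label{opt}
Let $q>p>0$. There is $c>0$ such that for every large $T$ some Markov process satisfies \textup{(H1)--(H3)} with $C=\lambda=1$, has $\mu(|\cdot|^q)\le1$, and obeys
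\[
\E[\T_p(\mu_T,\mu)]\ge c\,r(T)(\log T)^{-\iota}.
\]
\end{theorem}

The same exponent holds along almost every path.

\begin{theorem}\label{as}
Under the assumptions of Theorem~\ref{mean}, for every $\eta>1/2$,
\[
\lim_{T\to\infty}\frac{\T_p(\mu_T,\mu)}{r(T)(\log T)^\eta}=0\quad\text{a.s.}
\]
If \textup{(H2)} holds, $p<d/2$ and $q>q_*$, then $\T_p(\mu_T,\mu)=O(T^{-p/d})$ a.s.
\end{theorem}

The almost sure exponents of \cite[Theorem 1.4]{SWWZ} require (H2) or (H3). They are at most $\frac p{2(p+d)}$ and always smaller than $\beta$.

Our last result concerns two diffusion models. In both, $\e^{-V}$ is integrable, and we assume that the probability measure $\mu_V\propto\e^{-V}\dd x$ satisfies a Poincar\'e inequality $\Var_{\mu_V}(f)\le c\,\mu_V(|\nabla f|^2)$.
\begin{enumerate}
\item[\textbf{(G)}] \emph{Gradient diffusion.} Here $\dd X_t=-\nabla V(X_t)\,\dd t+\sqrt2\,\dd W_t$, where $V\in C^1(\R^d)$ and $|\nabla V|\le c(V+c)$. The invariant measure is $\mu=\mu_V$.
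\item[\textbf{(L)}] \emph{Underdamped Langevin dynamics.} Here $d=2n$ and $X=(Y,Z)$ solves
\[
\dd Y_t=Z_t\,\dd t,\qquad \dd Z_t=-\big(Z_t+\nabla V(Y_t)\big)\,\dd t+\sqrt2\,\dd W_t,
\]
where $V\in C^2(\R^n)$, $|\nabla^2V|\le c(1+|\nabla V|)$, and (H2) holds. The invariant measure is the product of $\mu_V$ and the standard Gaussian measure.
\end{enumerate}
By \cite[Theorem 1]{CLW}, (H2) holds for the potentials in \cite[Section 5.2]{SWWZ}, so (L) covers all of them.

\begin{theorem}\label{lang}
Assume \textup{(G)} or \textup{(L)}. Let $p\ge1$, or let $p>0$ and $d\ge4$. Put $p_*:=\max\{2,d-2\}$ and $\gamma:=\min\{1,p/p_*\}$. Then, for large $T$,
\[
\E[\T_p(\mu_T,\mu)]\simeq T^{-\gamma}\qquad\text{if } d\ne4\text{ and }p<p_*.
\]
In the remaining cases there is $c>0$ such that, for large $T$,
\[
T^{-\gamma}(\log T)^{-c}\les\E[\T_p(\mu_T,\mu)]\les T^{-\gamma}(\log T)^c.
\]
In all cases, $\T_p(\mu_T,\mu)=O(T^{-\gamma+\epsilon})$ a.s.\ for every $\epsilon>0$.
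\end{theorem}

For example, under (L) with $n\ge3$, the order of $\E[\T_2(\mu_T,\mu)]$ is $T^{-1/(n-1)}$. The bound in \cite{SWWZ} is $T^{-2/(3n)}$, and the rate for independent samples is $T^{-1/n}$. For the Ornstein--Uhlenbeck process, the order is $T^{-2/(d-2)}$ if $d\ge5$, and $T^{-1}$ up to logarithms if $d=3,4$. The corresponding exponents in \cite[Section 5.1]{SWWZ} are $2/d$ and $1/2$.

Section~\ref{sec-pre} collects moment and transport inequalities. Theorems~\ref{mean} and \ref{opt} are proved in Section~\ref{sec-mean}, and Theorem~\ref{as} in Section~\ref{sec-as}. Section~\ref{sec-ex} contains the examples and the proof of Theorem~\ref{lang}.

\section{Preliminaries}\label{sec-pre}

\subsection{Moment inequalities}

For bounded measurable $f$ write $\bar f:=f-\mu(f)$ and
\[
S_t(f):=\int_0^t\bar f(X_s)\,\dd s,\qquad \Vc(f):=\sup_{u>0}\mu\Big(\Big|\bar f\int_0^uP_t\bar f\,\dd t\Big|\Big).
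\]
The first lemma is a continuous-time form of the maximal inequality of Dedecker and Rio \cite{DR}.

\begin{lemma}\label{max}
We have $\E[\sup_{t\le T}S_t(f)^2]\le24\,T\,\Vc(f)$. Under \textup{(H2)}, $\Vc(f)\le2\lambda^{-1}\Var_\mu(f)$.
\end{lemma}

\begin{proof}
Write $S=S(f)$. If $(a_s)$ is measurable and adapted with $|a_s|\le|\bar f(X_s)|$, the Markov property gives
\begin{equation}\label{cond}
\Big|\E\int_0^T(S_T-S_s)\,a_s\,\dd s\Big|\le T\,\Vc(f).
\end{equation}
The choice $a_s=\bar f(X_s)$ yields $\E S_T^2\le2T\Vc(f)$. The running maximum $M_t:=\max_{s\le t}S_s$ satisfies $\dd M_s=a_s\,\dd s$ for another such process $a$, and it increases only when $M=S$. Hence
\[
\tfrac12M_T^2=\int_0^TS_s\,\dd M_s=S_TM_T-\int_0^T(S_T-S_s)\,\dd M_s .
\]
From $S_TM_T\le S_T^2+\frac14M_T^2$ and \eqref{cond} we get $\E M_T^2\le12T\Vc(f)$. Adding the same bound for $-f$ proves the first claim.

The function $g=\int_0^uP_t\bar f\,\dd t$ is centred, lies in $\mathscr D(\Lc)$, and satisfies $\Lc g=P_u\bar f-\bar f$. So (H2) gives $\|g\|_{L^2(\mu)}\le2\lambda^{-1}\|\bar f\|_{L^2(\mu)}$, and the second claim follows by Cauchy--Schwarz.
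\end{proof}

Bernstein-type inequalities under (H2) are due to Huang and Li \cite{HL} and, through resolvent estimates, to Zhu \cite{Z}. We include a resolvent proof of the moment form that we need.

\begin{lemma}\label{bern}
Assume \textup{(H2)}. If $|\bar f|\le M$ and $\Var_\mu(f)\le\sigma^2$, then for every even $m\ge2$,
\[
\|S_T(f)\|_m\le4\e\max\big\{\sigma\sqrt{mT/\lambda},\ mM/\lambda\big\}.
\]
\end{lemma}

\begin{proof}
Put $s:=m/T$, $R:=(s-\Lc)^{-1}$ and $\Pi g:=\mu(g)$. Since $\mu(g\Lc g)\le0$, centred $g\in\mathscr D(\Lc)$ satisfy $\|(s-\Lc)g\|_{L^2(\mu)}\ge\|\Lc g\|_{L^2(\mu)}\ge\lambda\|g\|_{L^2(\mu)}$. Thus $R=s^{-1}\Pi+R_0$, where $R_0:=R(1-\Pi)$ has norm at most $1/\lambda$ on $L^2(\mu)$. Ordering the $m$ time variables and using the Markov property, we find
\[
s\int_0^\infty\e^{-st}\,\E[S_t(f)^m]\,\dd t=m!\,s^{-1}\mu\big(\bar fR(\bar fR(\cdots R\bar f))\big),
\]
with $m$ factors $\bar f$. Substituting $R=s^{-1}\Pi+R_0$ turns the right side into $m!$ times a sum of $2^{m-1}$ products of blocks $s^{-1}\mu(\bar fR_0(\cdots R_0\bar f))$. A block with one factor $\bar f$ vanishes. A block with $k\ge2$ factors has modulus at most
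\[
\frac{\sigma^2}{s\lambda}\Big(\frac M\lambda\Big)^{k-2}\le a^k,\qquad a:=\max\Big\{\frac\sigma{\sqrt{s\lambda}},\frac M\lambda\Big\}.
\]
Therefore $T^{-1}\int_0^T\|S_t(f)\|_m^m\,\dd t\le(2\e ma)^m$. By stationarity, $\|S_T(f)\|_m\le\|S_t(f)\|_m+\|S_{T-t}(f)\|_m$. Averaging over $t\in[0,T]$ gives $\|S_T(f)\|_m\le4\e ma$.
\end{proof}

\subsection{Upper bounds for $\T_p$}

We need a version of \cite[Lemmas 5 and 6]{FG} with Lipschitz functions in place of indicators. Put
\[
\vartheta(x):=1\wedge(2-|x|_\infty)_+,\qquad\varphi(x):=\prod_{i=1}^d(1-|x_i|)_+ .
\]
Let $\chi_0:=\vartheta$ and $\chi_n(x):=\vartheta(2^{-n}x)-\vartheta(2^{1-n}x)$ for $n\ge1$. These functions are non-negative, and
\begin{equation}\label{chi}
\sum_n\chi_n=1,\qquad\sum_n2^{qn}\chi_n(x)\les1+|x|^q\quad(q>0).
\end{equation}
For $n,\ell\ge0$ and $k\in\Z^d$ define
\[
f_{n,\ell,k}(x):=\chi_n(x)\,\varphi(2^{\ell-n}x-k).
\]
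Then $\sum_kf_{n,\ell,k}=\chi_n$ and $[f_{n,\ell,k}]_{\Lip}\les2^{\ell-n}$. The support of $f_{n,\ell,k}$ lies in $\{|x|_\infty\le2^{n+1}\}$ and has diameter $\les2^{n-\ell}$. The function vanishes unless $k\in K_\ell:=\{k:|k|_\infty\le2^{\ell+1}\}$, and $\#K_\ell\les2^{d\ell}$.

\begin{lemma}\label{hat}
Let $p>0$, and let $\nu_0,\nu_1$ be probability measures with $\nu_1(|\cdot|^p)<\infty$. Then
\[
\T_p(\nu_0,\nu_1)\les\sum_{n,\ell\ge0}2^{p(n-\ell)}\sum_{k\in K_\ell}|(\nu_0-\nu_1)(f_{n,\ell,k})|.
\]
\end{lemma}

\begin{proof}
To a word $w=(n,k_0,\dots,k_\ell)$, said to have depth $\ell$, attach the function
\[
f_w:=f_{n,\ell,k_\ell}\prod_{j=1}^\ell\varphi(k_j/2-k_{j-1}).
\]
The children of $w$ are the words obtained by appending one more $k\in\Z^d$. The interpolation identity $\varphi(x-k)=\sum_{k'}\varphi(k'/2-k)\varphi(2x-k')$ shows that $f_w$ is the sum of $f_{w'}$ over the children $w'$ of $w$. Put $D_w:=(\nu_0-\nu_1)(f_w)$. Since $\sum_k\varphi(\cdot-k)=1$,
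\begin{equation}\label{words}
\sum_{k_0,\dots,k_{\ell-1}}|D_{(n,k_0,\dots,k_\ell)}|=|(\nu_0-\nu_1)(f_{n,\ell,k_\ell})|.
\end{equation}

Fix $L$. We build a coupling from depth $L$ upwards. At each word $w$ of depth $L$, match as much of $f_w\nu_0$ with $f_w\nu_1$ as possible. The total cost is $\les2^{-pL}\sum_n2^{pn}\nu_1(\chi_n)$, and mass $|D_w|$ is left on one side.

At a word $w$ of depth $\ell<L$, pool what its children have left and again match as much as possible. This leaves mass $|D_w|$ on one side. The pooled mass is $\sum_{w'}|D_{w'}|$ and is carried by $\supp f_w$, so the cost at $w$ is $\les2^{p(n-\ell)}\sum_{w'}|D_{w'}|$.

Finally, match the remainders at depth $0$ arbitrarily. Since $|x-y|^p\les|x|^p+|y|^p$, this costs $\les\sum_{n,k}2^{pn}|D_{(n,k)}|$. Add the costs, use \eqref{words}, and let $L\to\infty$.
\end{proof}

The next inequality is due to Peyre \cite{Pe} for $p=2$ and to Ledoux \cite{Le} in general.

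\begin{lemma}\label{sob}
Let $p>1$ and $p':=p/(p-1)$. Let $\pi$ be an absolutely continuous probability measure with finite $p$-th moment, and $h$ a bounded probability density with respect to $\pi$. If $\pi(g(h-1))\le D\|\nabla g\|_{L^{p'}(\pi)}$ for all bounded Lipschitz $g$, then $\T_p(h\pi,\pi)\le(pD)^p$.
\end{lemma}

\begin{proof}
The function $g_t(x):=\inf_y\{g(y)+|x-y|^p/(pt^{p-1})\}$ is Lipschitz and solves $\partial_tg_t=-|\nabla g_t|^{p'}/p'$ a.e. Put $h_t:=h+(1-t)^p(1-h)\ge(1-t)^p$ and $a_t:=(1-t)^{p-1}\|\nabla g_t\|_{L^{p'}(\pi)}$. For a.e.\ $t\in(0,1)$,
\[
\frac{\dd}{\dd t}\pi(g_th_t)\le pDa_t-\frac{a_t^{p'}}{p'}\le\frac{(pD)^p}p .
\]
Hence $\pi(g_1h)-\pi(g)\le(pD)^p/p$. By Kantorovich duality, the supremum of the left side over $g$ is $\T_p(h\pi,\pi)/p$.
\end{proof}

\section{Proofs of Theorems \ref{mean} and \ref{opt}}\label{sec-mean}

\subsection{Proof of Theorem \ref{mean}}

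Assume the hypotheses of the theorem, and put $\Delta_{n,\ell}(t):=\sum_{k\in K_\ell}|(\mu_t-\mu)(f_{n,\ell,k})|$.

\begin{lemma}\label{key}
For all $n,\ell\ge0$ and $T>0$,
\[
\Big\|\sup_{t\le T}t\,\Delta_{n,\ell}(t)\Big\|_2\les\big(T\,2^{d\ell}\mu(\chi_n)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $f_k=f_{n,\ell,k}$. By Lemma~\ref{max}, the left side is $\les\sqrt T\sum_k\Vc(f_k)^{1/2}$. By Cauchy--Schwarz, it is enough to find numbers $\theta_k$ with
\begin{equation}\label{theta}
\Vc(f_k)\les\theta_k\,\mu(f_k),\qquad\sum_{k\in K_\ell}\theta_k\les2^{d\ell}.
\end{equation}
Under (H2), Lemma~\ref{max} allows $\theta_k=1$.

Assume (H1) and $q\ge1$. Taking $\nu=\delta_x$ shows that, for Lipschitz $g$,
\begin{equation}\label{lip}
|P_tg(x)-\mu(g)|\les\e^{-\lambda t}(1+|x|)[g]_{\Lip}.
\end{equation}
For $0\le j<\ell$ let $g_{j,k}(x):=\vartheta\big(2^{j-\ell}(2^{\ell-n}x-k)\big)$. Then
\[
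0\le f_k\le g_{j,k},\qquad[g_{j,k}]_{\Lip}\le2^{j-n},\qquad\sum_kg_{j,k}\les2^{d(\ell-j)}.
\]
Define $t_0$ by $\e^{-\lambda t_0}=1/4$. For $jt_0\le t<(j+1)t_0$, we apply \eqref{lip} to $g_{j,k}$ and get
\[
|P_tf_k(x)-\mu(f_k)|\le\max\{P_tg_{j,k}(x),\mu(g_{j,k})\}\les\mu(g_{j,k})+2^{-j-n}(1+|x|).
\]
For $t\ge\ell t_0$, we apply \eqref{lip} to $f_k$ itself. Integration over $t$ gives
\[
G_k(x):=\int_0^\infty|P_tf_k(x)-\mu(f_k)|\,\dd t\les\sum_{j<\ell}\mu(g_{j,k})+2^{-n}(1+|x|).
\]
The last term is $\les1$ on $\supp f_k$, and its $\mu$-integral is $\les1$. Therefore
\[
\Vc(f_k)\le\mu(f_kG_k)+\mu(f_k)\mu(G_k)\les\theta_k\,\mu(f_k),\qquad\theta_k:=1+\sum_{j<\ell}\mu(g_{j,k}).
\]
Since $\sum_{k\in K_\ell}\theta_k\les2^{d\ell}+\sum_{j<\ell}2^{d(\ell-j)}\les2^{d\ell}$, this proves \eqref{theta}.
\end{proof}

For $T\ge2$ put $\tau:=T$ if $q\ne q_*$, and $\tau:=T/\log T$ if $q=q_*$. Define
\[
\Lambda_T:=\{(n,\ell):2^{qn+d\ell}\le\tau\},\qquad J_T(t):=\sum_{(n,\ell)\in\Lambda_T}2^{p(n-\ell)}\Delta_{n,\ell}(t).
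\]

\begin{lemma}\label{split}
For $T\ge2$ and $t>0$,
\begin{gather}
\T_p(\mu_t,\mu)\les J_T(t)+r(T)\big(1+\mu_t(|\cdot|^q)\big),\label{high}\\
\Big\|\sup_{T/2\le s\le T}J_T(s)\Big\|_2\les r(T).\label{low}
\end{gather}
\end{lemma}

\begin{proof}
Put $u_n:=\tau2^{-qn}$. Since $0<\beta\le p/d$,
\[
\sum_{\ell:\,(n,\ell)\notin\Lambda_T}2^{-p\ell}\les1\wedge u_n^{-p/d}\le u_n^{-\beta}.
\]
Moreover, $\Delta_{n,\ell}(t)\le(\mu_t+\mu)(\chi_n)$ and $p+q\beta\le q$. So the pairs outside $\Lambda_T$ contribute $\les\tau^{-\beta}\sum_n2^{qn}(\mu_t+\mu)(\chi_n)$ to the bound of Lemma~\ref{hat}. As $\tau^{-\beta}\les r(T)$, \eqref{high} follows from \eqref{chi}.

Let $a_n:=2^{qn}\mu(\chi_n)$, so that $\sum_na_n\les1$. For $u\ge1$,
\[
\sum_{\ell:\,2^{d\ell}\le u}2^{(d/2-p)\ell}\les u^{1/2-b}(1+\log u)^\iota.
\]
By Lemma~\ref{key}, the left side of \eqref{low} is at most a constant times
\begin{equation}\label{sum}
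\begin{split}
&T^{-1/2}\sum_{(n,\ell)\in\Lambda_T}\sqrt{a_n}\,2^{(p-q/2)n+(d/2-p)\ell}\\
&\qquad\les\Big(\frac\tau T\Big)^{1/2}\tau^{-b}\sum_{n:\,u_n\ge1}\sqrt{a_n}\,2^{(1-b)(q_*-q)n}(1+\log u_n)^\iota .
\end{split}
\end{equation}
If $q>q_*$, the last sum is $\les(\log T)^\iota$. If $q=q_*$, it has $\les\log T$ terms, and Cauchy--Schwarz bounds it by a constant times $(\log T)^{1/2+\iota}$. If $q<q_*$, put $\alpha:=p/q-1+b>0$. The sum is then
\[
\les T^\alpha\sum_{n:\,u_n\ge1}u_n^{-\alpha}(1+\log u_n)\les T^\alpha.
\]
In each case \eqref{sum} is $\les r(T)$.
\end{proof}

Theorem~\ref{mean} follows on taking $t=T$ in \eqref{high}, because $\E[\mu_T(|\cdot|^q)]=\mu(|\cdot|^q)$.\qed

\subsection{Proof of Theorem \ref{opt}}

Let $X$ jump to an independent sample from $\mu$ at the times of a Poisson process of rate one. Then $P_t\bar f=\e^{-t}\bar f$, and (H1)--(H3) hold with $C=\lambda=1$.

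Let $\pi_n$ be the uniform law on $2^n[1,\frac32]^d$ if $p<d/2$, and the Dirac mass at $x_n:=(2^n,0,\dots,0)$ if $p\ge d/2$. For a finite set $I$ of non-negative integers and weights $m_n\ge1/T$ with $\sum_{n\in I}m_n\le1/2$, take
\[
\mu:=\sum_{n\in I}m_n\pi_n+\Big(1-\sum_{n\in I}m_n\Big)\delta_0 .
\]
We claim that
\begin{equation}\label{lb}
\E[\T_p(\mu_T,\mu)]\gtrsim\sum_{n\in I}2^{pn}m_n(Tm_n)^{-b}.
\end{equation}

Suppose $p<d/2$. Let $B$ be a ball centred in $\supp\pi_n$ with radius $c2^n(Tm_n)^{-1/d}$, where $c<1/4$. Then $\mu(B)\le(4c)^d/T$. The path visits $B$ by time $T$ with probability at most $(1+T)\mu(B)$, which is at most $1/2$ for small $c$. Hence \eqref{lb} follows from
\begin{equation}\label{dist}
\T_p(\mu_T,\mu)\ge\int\dist(x,\supp\mu_T)^p\,\mu(\dd x).
\end{equation}

Suppose $p\ge d/2$. Every coupling moves mass at least $|\mu_T(\{x_n\})-m_n|$ into or out of $x_n$, over a distance of at least $2^{n-1}$. Thus $\T_p(\mu_T,\mu)\gtrsim T^{-1}\sum_{n\in I}2^{pn}|S^{(n)}|$, where $S^{(n)}:=S_T(\I_{\{x_n\}})$. We have
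\[
\|S^{(n)}\|_2^2=2m_n(1-m_n)(T-1+\e^{-T})\simeq Tm_n,
\]
and $\|S^{(n)}\|_4\les\sqrt{Tm_n}$ by Lemma~\ref{bern}. H\"older's inequality gives $\|S^{(n)}\|_1\ge\|S^{(n)}\|_2^3/\|S^{(n)}\|_4^2\gtrsim\sqrt{Tm_n}$, which proves \eqref{lb}.

Now choose the weights as follows.
\begin{itemize}
\item If $q>q_*$, take $I=\{0\}$ and $m_0=1/2$.
\item If $q=q_*$, take $I=\{1,\dots,N\}$ with $N=\lfloor(\log_2T)/(2q)\rfloor$, and $m_n=2^{-qn}/(2N)$.
\item If $q<q_*$, take $I=\{\lfloor(\log_2T)/q\rfloor\}$ and $m_n=1/T$.
\end{itemize}
These choices are admissible for large $T$. The right side of \eqref{lb} has order $T^{-b}$, $(\log T/T)^b$ and $T^{-(1-p/q)}$, respectively. In each case $\mu(|\cdot|^q)\les1$, and a fixed dilation makes this moment at most $1$.\qed

\section{Proof of Theorem \ref{as}}\label{sec-as}

By Birkhoff's theorem, $\sup_{t\ge1}\mu_t(|\cdot|^q)<\infty$ a.s. So only the first term in \eqref{high} needs attention. By \eqref{low} and $\eta>1/2$,
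\[
\E\sum_{j\ge1}\Big(\frac{\sup_{2^{j-1}\le t\le2^j}J_{2^j}(t)}{r(2^j)\,j^\eta}\Big)^2<\infty .
\]
The summands therefore tend to zero a.s. Since $r(t)\simeq r(2^j)$ on $[2^{j-1},2^j]$ for $j\ge2$, the first assertion follows.

Now assume (H2), $p<d/2$ and $q>q_*$. Let $T\ge3$ be an integer and $(n,\ell)\in\Lambda_T$. Then $T\Delta_{n,\ell}(T)$ is the maximum of $S_T(f)$ over the $2^{\#K_\ell}$ functions $f=\sum_k\pm f_{n,\ell,k}$. Each satisfies $|f|\le\chi_n$, so $|\bar f|\le2$ and $\Var_\mu(f)\les2^{-qn}$.

Let $m$ be the least even integer above $\#K_\ell+3\log T$. Markov's inequality gives $\Pp(|S_T(f)|>\e\|S_T(f)\|_m)\le\e^{-m}$. By Lemma~\ref{bern} and a union bound, with probability at least $1-T^{-3}$,
\begin{equation}\label{conc}
\Delta_{n,\ell}(T)\les\Big(\frac{m2^{-qn}}T\Big)^{1/2}+\frac mT\les\big(2^{d\ell/2}+\log T\big)2^{-qn/2}T^{-1/2}.
\end{equation}
The second step uses $2^{qn+d\ell}\le T$. Since $\#\Lambda_T\les(\log T)^2$, the Borel--Cantelli lemma shows that a.s.\ \eqref{conc} holds on all of $\Lambda_T$ for all large integers $T$. The same bound then holds for $\Delta_{n,\ell}(t)$ with $t\in[T,T+1]$, because $|\Delta_{n,\ell}(t)-\Delta_{n,\ell}(T)|\le2/T$. Summing as in \eqref{sum}, with $a_n$ replaced by $1$, we get
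\[
J_T(t)\les T^{-p/d}+(\log T)^2\,T^{-\min\{1/2,\,1-p/q\}}\les T^{-p/d}.
\]
Together with \eqref{high}, this proves the second assertion.\qed

\section{Examples}\label{sec-ex}

\subsection{A contractive jump process}

The following example shows why indicators have to be avoided under (H1).

\begin{example}\label{ex}
On $\R$, let $X$ jump at rate one from $x$ to $x/2$ or $(x+1)/2$, with equal probabilities. The invariant measure is uniform on $[0,1]$, and the synchronous coupling gives (H1) with $C=1$ and $\lambda=1/2$. So Theorems~\ref{mean} and \ref{as} apply with every $q>\max\{p,1\}$.

For odd $N$, let $A_N$ be the set of points whose first $N$ binary digits have sum above $N/2$. Then $\mu(A_N)=1/2$. A jump changes this sum by at most one, while at time $0$ its distance from $N/2$ is of order $\sqrt N$. For fixed $T$ it follows that $\E|\mu_T(A_N)-\mu(A_N)|\to1/2$ as $N\to\infty$. Hence there is no convergence uniformly over Borel sets, and (H2) fails by Lemma~\ref{max}.
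\end{example}

\subsection{Diffusions and Langevin dynamics: upper bounds}

We prove Theorem~\ref{lang} for both models at once. From now on $n$ is the dimension of the noise, and $x=(y,z)\in\R^{d-n}\times\R^n$. In (G) we have $n=d$ and $Z=X$, and there is no variable $y$.

In both models (H2) holds, and $\mu$ is a product of measures in $y$ and $z$. By tensorization $\mu$ satisfies a Poincar\'e inequality, so $\mu(\e^{c|\cdot|})<\infty$ for some $c>0$; see \cite[Sections 4.3 and 4.4]{BGL}. Furthermore,
\begin{equation}\label{U}
\mu\propto\e^{-U}\dd x\quad\text{for some }U\in C^1(\R^d)\text{ with }U\ge1\text{ and }|\nabla U|\les U.
\end{equation}
This is immediate for (G). For (L), fix $y$ and write $\nabla V(y)=g\omega$ with $g\ge0$ and $|\omega|=1$. By Gronwall's lemma there is $r_0>0$, independent of $y$, such that $|\nabla V(y')-\nabla V(y)|\le(1+g)/8$ whenever $|y'-y|\le r_0$. On the ball with centre $y-r_0\omega/2$ and radius $r_0/4$ we then have $V\le V(y)-r_0(g-1)/8$. Integrating $\e^{-V}$ over this ball gives $g\le c(V(y)+c)$. So \eqref{U} holds with $U=V(y)+|z|^2/2+\text{const}$.

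For each unit lattice cube $J$, put $U_J:=\inf_JU$ and cut $J$ into cubes of side $1/\lceil U_J\rceil$. We call these cubes \emph{cells}. Since $\log U$ is Lipschitz, $U\simeq U_J$ on $J$. Hence the oscillation of $U$ on a cell is $\les1$, and cells that touch have comparable masses.

Give each cell $C\subset J$ the height $\rho_C:=U_J+\dist(0,J)$. Then $\mu(C)\les\e^{-c\rho_C}$, and for $R\ge1$ there are $\les R^{2d}$ cells of height at most $R$. Consequently,
\begin{equation}\label{cells}
\sum_C\mu(C)^a<\infty\quad(a>0),\qquad\sum_C\min\{1,T\mu(C)\}\les(\log T)^{2d}.
\end{equation}

The gain over independent samples comes from the next lemma. Its proof uses the forward--backward martingale device of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{fb}
Let $D=A\times B$ be a box in a cell, where $B\subset\R^n$ is a cube of side $r$. Let $f$ be bounded, vanish outside $D$, and satisfy $\int f(y,z)\e^{-U(y,z)}\,\dd z=0$ for all $y$. Then, for $m\ge2$,
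\[
\|\mu_T(f)\|_m\les r\,\|f\|_\infty\,T^{-1/2}\,\|\mu_T(D)\|_{m/2}^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\hat X_t:=X_{T-t}$. Model (G) is reversible, and model (L) is reversible up to a change of sign of the velocity; see \cite[Section 2.2]{LRS}. Therefore
\[
\dd Z_t=(-\nabla_zU+a)(X_t)\,\dd t+\sqrt2\,\dd W_t,\qquad\dd\hat Z_t=(-\nabla_zU-a)(\hat X_t)\,\dd t+\sqrt2\,\dd\hat W_t .
\]
Here $\hat W$ is a Brownian motion in the filtration of $\hat X$, with $a=0$ in (G) and $a=-\nabla V(y)$ in (L).

Let $u\in C_c^1(\R^d;\R^n)$. The Riemann sums for the It\^o integrals $\int_0^Tu(X)\cdot\dd Z$ and $\int_0^Tu(\hat X)\cdot\dd\hat Z$ add up to
\[
-\sum_i\big(u(X_{t_{i+1}})-u(X_{t_i})\big)\cdot(Z_{t_{i+1}}-Z_{t_i}),
\]
which converges in probability to $-2\int_0^T\dv_zu(X_t)\,\dd t$. The terms containing $a$ cancel, and we obtain
\[
-\sqrt2\int_0^T(\dv_zu-u\cdot\nabla_zU)(X_t)\,\dd t=\int_0^Tu(X_t)\cdot\dd W_t+\int_0^Tu(\hat X_t)\cdot\dd\hat W_t .
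\]
Both martingales have quadratic variation $T\mu_T(|u|^2)$ at time $T$. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\big\|\mu_T\big(\e^U\dv_z(\e^{-U}u)\big)\big\|_m\les T^{-1/2}\|\mu_T(|u|^2)\|_{m/2}^{1/2}.
\end{equation}

Set $F:=f\e^{-U}$. We may assume that $F$ is smooth with compact support in the interior of $D$. Indeed, shrinking $F$ towards the centre of $D$ and mollifying preserves the vanishing $z$-integrals, does not increase $\|F\|_\infty$, and approximates $f$ in $L^m(\mu)$.

Choose smooth probability densities $\eta_i\les1/r$ with compact support inside the edges of $B$. Put $F_0:=F$ and, for $1\le i\le n$,
\[
F_i:=\eta_1(z_1)\cdots\eta_i(z_i)\int F\,\dd z_1\cdots\dd z_i,\qquad E_i:=\int_{-\infty}^{z_i}(F_{i-1}-F_i)\,\dd z_i .
\]
Since $F_n=0$, the field $E=(E_i)$ satisfies $\dv_zE=F$. It is supported in $D$, and $|E|\les r\|F\|_\infty$. As $U$ has bounded oscillation on $D$, the field $u:=\e^UE$ obeys $|u|\les r\|f\|_\infty\I_D$. Now apply \eqref{bdg}.
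\end{proof}

For $\ell\ge0$ and $N\ge1$ define
\[
\kappa_\ell:=\begin{cases}2^{\ell/2}&\text{if }d\le3,\\(\ell+1)2^\ell&\text{if }d=4,\\2^{(d-2)\ell/2}&\text{if }d\ge5,\end{cases}
\qquad
\delta(N):=\begin{cases}N^{-1/2}&\text{if }d\le3,\\N^{-1/2}(1+\log N)^2&\text{if }d=4,\\N^{-1/(d-2)}&\text{if }d\ge5.\end{cases}
\]

\begin{lemma}\label{cube}
Let $C$ be a cell, $N:=T\mu(C)$, and $Q$ a dyadic subcube of $C$ of generation $\ell$. If $\kappa_\ell\le\sqrt N$, then for $m\ge2$,
\[
\Big\|\frac{\mu_T(Q)}{\mu(Q)}-1\Big\|_m\les\frac{\kappa_\ell}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Write $Q=A\times B_\ell$, and let $B_\ell\subset\dots\subset B_0$ be the dyadic ancestors of $B_\ell$, where $B_0$ is the $z$-projection of $C$. Put
\[
D_j:=A\times B_j,\qquad\xi_j:=\frac{\mu_T(D_j)}{\mu(D_j)},\qquad\epsilon_j:=\frac{2^{-j}}{\sqrt{T\mu(D_j)}}.
\]
Since $\mu(D_j)\simeq\mu(C)2^{-(d-n)\ell-nj}$ and $n\in\{d,d/2\}$,
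\begin{equation}\label{eps}
\sum_{j=0}^\ell\epsilon_j\simeq N^{-1/2}\,2^{(d-n)\ell/2}\sum_{j=0}^\ell2^{(n/2-1)j}\les\frac{\kappa_\ell}{\sqrt N}\le1 .
\end{equation}
Lemma~\ref{bern} gives $\|\xi_0-1\|_m\les\epsilon_0+\epsilon_0^2\les\epsilon_0$.

Because $\mu$ is a product measure, Lemma~\ref{fb} applies on $D_{j-1}$ to the function $\I_{D_j}/\mu(D_j)-\I_{D_{j-1}}/\mu(D_{j-1})$. Using $\|\xi_{j-1}\|_m\ge\E\xi_{j-1}=1$, we get
\[
\|\xi_j-\xi_{j-1}\|_m\les\epsilon_j\|\xi_{j-1}\|_m^{1/2}\le\epsilon_j\|\xi_{j-1}\|_m .
\]
By \eqref{eps}, $\|\xi_j\|_m\le\prod_{i\le j}(1+c\epsilon_i)\les1$. Hence $\|\xi_\ell-1\|_m\les\sum_j\epsilon_j$, and \eqref{eps} completes the proof.
\end{proof}

We now use Lemma~\ref{sob} at all dyadic scales, in the spirit of \cite{NB}.

\begin{lemma}\label{cell}
Let $p>1$ and $m\ge2$, and let $C$ be a cell with $N:=T\mu(C)\ge1$. Then
\[
\big\|\T_p\big(\mu_T|_C,\ \mu_T(C)\,\mu(\cdot\,|\,C)\big)\big\|_m\les\mu(C)\,\delta(N)^p.
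\]
\end{lemma}

\begin{proof}
Put $\pi:=\mu(\cdot\,|\,C)$ and $\nu:=\mu_T|_C/\mu(C)$. Let $h_\ell$ equal $\mu_T(Q)/\mu(Q)$ on each subcube $Q$ of generation $\ell$. In particular, $h_0$ is the total mass of $\nu$. Let $L$ be the largest integer with $\kappa_L\le\sqrt N$. We claim that
\begin{equation}\label{path}
\T_p(\nu,h_0\pi)\les h_02^{-pL}+H^p,\qquad H:=\sum_{\ell=0}^L2^{-\ell}\|h_\ell-1\|_{L^p(\pi)}.
\end{equation}
If $h_0<1/2$, then $H\ge1/2$ and the left side is $\les1$.

Suppose $h_0\ge1/2$. Transport within the cubes of generation $L$ gives $\T_p(\nu,h_L\pi)\les h_02^{-pL}$. The function $h_\ell-h_{\ell-1}$ has $\pi$-integral zero on every cube of generation $\ell-1$. The density of $\pi$ is comparable to a constant, so the Euclidean $L^{p'}$-Poincar\'e inequality on these cubes gives
\[
|\pi(g(h_\ell-h_{\ell-1}))|\les2^{-\ell}\|\nabla g\|_{L^{p'}(\pi)}\|h_\ell-h_{\ell-1}\|_{L^p(\pi)} .
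\]
Sum over $1\le\ell\le L$ and apply Lemma~\ref{sob} to $h_L/h_0$. This yields $\T_p(h_L\pi,h_0\pi)\les h_0^{1-p}H^p\les H^p$, and \eqref{path} follows from the triangle inequality.

By Lemma~\ref{cube} and Minkowski's inequality, $\|h_0\|_m\les1$ and $\|H\|_{pm}\les N^{-1/2}\sum_{\ell\le L}2^{-\ell}\kappa_\ell$. The last sum is $\les1$ if $d\le3$, $\les(1+\log N)^2$ if $d=4$, and $\les2^{-L}\sqrt N$ if $d\ge5$. Finally, $\kappa_{L+1}>\sqrt N$ implies $2^{-L}\les\delta(N)$. Inserting these bounds in \eqref{path} proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{lang}]
We prove them for $\|\T_p(\mu_T,\mu)\|_m$ with any $m\ge2$. Since $\T_p\le\T_{3/2}^{2p/3}$ for $p\le1$, we may assume $p>1$.

Let $\Gc$ be the set of cells with $T\mu(C)\ge1$, and let $O$ be the union of the other cells. For large $T$, some cell in $\Gc$ touches a cell outside $\Gc$. Together with \eqref{cells}, this gives
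\[
\#\Gc\les(\log T)^{2d},\qquad1\les T\mu(O)\les(\log T)^{2d}.
\]
Let $h$ equal $h_A:=\mu_T(A)/\mu(A)$ on each $A\in\Gc\cup\{O\}$. By Lemma~\ref{bern},
\begin{equation}\label{hA}
\|h_A-1\|_{pm}\les(T\mu(A))^{-1/2}\les1 .
\end{equation}
Put $R:=K\log T$ and $\Theta:=\int_{|x|>R}|x|^p\,\dd(\mu_T+h\mu+\mu)$. By exponential integrability, we can fix $K$ such that $\int_{|x|>R}|x|^{pm}\,\dd\mu\les T^{-m}$. Then $\|\Theta\|_m\les1/T$ by stationarity, Minkowski's inequality and \eqref{hA}.

We first transport $\mu_T$ to $h\mu$ within each $A$. The cost in $O$ is $\les R^p\mu_T(O)+\Theta$. So Lemma~\ref{cell} gives
\[
\|\T_p(\mu_T,h\mu)\|_m\les\Gamma(T):=\sum_{C\in\Gc}\mu(C)\,\delta(T\mu(C))^p+\frac{(\log T)^{p+2d}}T .
\]

Next we transport $h\mu$ to $\mu$. Suppose $p\le2$, so that $p'\ge2$. For bounded Lipschitz $g$ with median zero, the Poincar\'e inequality for $\operatorname{sgn}(g)|g|^{p'/2}$ and H\"older's inequality give $\|g\|_{L^{p'}(\mu)}\les\|\nabla g\|_{L^{p'}(\mu)}$. Lemma~\ref{sob} then shows $\T_p(h\mu,\mu)\les\mu(|h-1|^p)$. By \eqref{hA},
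\[
\|\T_p(h\mu,\mu)\|_m\les\sum_{A\in\Gc\cup\{O\}}\mu(A)(T\mu(A))^{-p/2}\les\Gamma(T).
\]
For $p=2$, the middle sum equals $(\#\Gc+1)/T$. For $p>2$, we use $\T_p(h\mu,\mu)\les R^{p-2}\T_2(h\mu,\mu)+\Theta$, whose norm is again $\les\Gamma(T)$. Thus
\[
\|\T_p(\mu_T,\mu)\|_m\les\Gamma(T)\qquad\text{for all }p>1 .
\]

If $p<p_*$, the sum in $\Gamma(T)$ is at most $\delta(T)^p\sum_C\mu(C)^{1-p/p_*}$, so $\Gamma(T)\les\delta(T)^p$ by \eqref{cells}. If $p\ge p_*$, each of its terms is $\les(\log T)^{2p}/T$, so $\Gamma(T)\les(\log T)^{2p+2d}/T$. These are the asserted upper bounds in mean.

Since $m$ is arbitrary, Markov's inequality and the Borel--Cantelli lemma show that a.s., for all large integers $k$,
\[
\T_p(\mu_k,\mu)\le k^{-\gamma+\epsilon}\qquad\text{and}\qquad\int_k^{k+1}|X_s|^p\,\dd s\le k^\epsilon.
\]
For $t\in[k,k+1]$ we have $t\,\T_p(\mu_t,\mu)\les k\,\T_p(\mu_k,\mu)+\int_k^{k+1}(1+|X_s|^p)\,\dd s$. As $\gamma\le1$, the almost sure bound follows.
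\end{proof}

\subsection{Diffusions and Langevin dynamics: lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{lang}]
Let $x\in\R^d$ and $0<r\le1/U(x)$. Choose a smooth $\psi$ with $\I_{B(x,r)}\le\psi\le\I_{B(x,2r)}$, $|\nabla\psi|\les r^{-1}$ and $|\nabla^2\psi|\les r^{-2}$. On $B(x,2r)$, the drift of $X$ is $\les|\nabla U|\les1/r$, and $U$ has bounded oscillation. In particular $|\Lc\psi|\les r^{-2}$. It\^o's formula, stopped at the first visit to the closed ball of radius $r$, gives for $T\ge1$
\begin{equation}\label{hit}
\Pp\big(\dist(x,\supp\mu_T)\le r\big)\le\mu(\psi)+T\mu(|\Lc\psi|)\les T\,r^{d-2}\e^{-U(x)}.
\end{equation}
We distinguish three cases.

\smallskip\noindent\textbf{Case (i): $d\ge4$ and $p<p_*$.} Take $r=cT^{-1/(d-2)}$ with $c$ small. Then the probability in \eqref{hit} is at most $1/2$ for all $|x|\le1$. By \eqref{dist}, $\E[\T_p(\mu_T,\mu)]\gtrsim T^{-p/(d-2)}$.

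\smallskip\noindent\textbf{Case (ii): $p\ge p_*$.} The function $U$ is continuous and unbounded. So for large $T$ there is $x$ with $U(x)=\log T+2\log\log T$. With $r=1/U(x)$, the probability in \eqref{hit} is $\les(\log T)^{-d}$. By \eqref{dist},
\[
\E[\T_p(\mu_T,\mu)]\gtrsim r^p\mu(B(x,r/2))\simeq T^{-1}(\log T)^{-p-d-2}.
\]

\smallskip\noindent\textbf{Case (iii): $d\le3$ and $1\le p<2$.} Fix a non-zero $\psi\in C_c^\infty(\R^d)$ and put $f:=\Lc\psi$. The martingale $M_T:=\sqrt2\int_0^T\nabla_z\psi(X_t)\cdot\dd W_t$ satisfies $\|M_T\|_2\simeq\sqrt T$ and $\|M_T\|_4\les\sqrt T$, so $\|M_T\|_1\gtrsim\sqrt T$. By It\^o's formula $|S_T(f)+M_T|\le2\|\psi\|_\infty$, and hence $\|S_T(f)\|_1\gtrsim\sqrt T$ for large $T$.

By Lemma~\ref{max}, the same lower bound holds for a fixed bounded Lipschitz function $g$ close enough to $f$ in $L^2(\mu)$. Since $|S_T(g)|\le T[g]_{\Lip}\W_1(\mu_T,\mu)$, Jensen's inequality gives
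\[
\E[\T_p(\mu_T,\mu)]\ge\big(\E[\W_1(\mu_T,\mu)]\big)^p\gtrsim T^{-p/2}.\qedhere
\]
\end{proof}

\end{document}
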